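\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\ab}{\aut{\Qbar}}
\newcommand{\abI}{\mathrm{Aut}_{I}(\Qbar)}
\newcommand{\an}{\aut{F_n}}
\newcommand{\TQbar}{T_{\Qbar}}
\newcommand{\avec}{\vec{a}}
\newcommand{\gvec}{\vec{g}}
\newcommand{\Gvec}{\vec{G}}
\newcommand{\Hvec}{\vec{H}}
\newcommand{\svec}{\vec{\sigma}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\res}{{\upharpoonright}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Partial elementarity in the absolute Galois group of $\Q$]
{A short proof of partial elementarity\\ in the absolute Galois group of $\Q$}
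\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphisms of $\Qbar$ whose Turing degrees lie in a given Scott ideal
form a subgroup of the absolute Galois group of $\Q$. Miller showed that this
subgroup is elementary for $\Sigma_2$-separated sentences. We give a short
proof, using one family of trees and one induction on formulas. It applies to
every existential quantification of a Boolean combination of positive formulas,
and the same trees provide arithmetical bounds on definable sets and
superapproximable Skolem functions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The absolute Galois group $\ab$ of the rational numbers is uncountable, but it
is assembled from finite groups $\an$ that can be listed by an algorithm. Each
of its elements therefore has a Turing degree, and each ideal $I$ of degrees
picks out a subgroup $\abI$. All of these subgroups map onto every $\an$, and
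one would like to know whether a first-order sentence can tell them apart from
the whole group.

Miller took up this question in \cite{M23}. His main result
\cite[Theorem 4.6]{M23} is that when $I$ is a Scott ideal, $\abI$ and $\ab$
agree on all \emph{$\Sigma_2$-separated} sentences with parameters in $\abI$.
His proof has four steps. An induction on positive formulas compares $\ab$ with
the finite groups. Next, existential sentences are transferred to $\abI$, by
treating their equations and inequations separately. A second induction
transfers positive sentences to $\abI$. Finally, an open-cover argument deals
with the universally quantified inequations, and a tree of witnesses is
approximated in stages. Miller points out that the stages can be omitted if one
does not need Skolem functions, but the four steps remain.

Here we compare $\abI$ directly with the finite groups, treating $\ab$ as the
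case in which $I$ contains all degrees. In Section \ref{sec:levels}, one short
induction shows that the truth value in $\abI$ of a Boolean combination of
positive sentences is the limit of its truth values in the groups $\an$. In
Section \ref{sec:elementarity} this gives a criterion for the existence of
witnesses in which $I$ does not appear, and elementarity follows. The argument
needs no preliminary existential case, second induction, open cover, or
approximation. Its conclusion is somewhat stronger than Miller's, and contains
all three elementarity results of \cite{M23}. Sections \ref{sec:definability}
and \ref{sec:Skolem}, which are not needed for that conclusion, show that the
shorter proof still supports applications to definable sets and Skolem
functions. Background from computability is collected in the Appendix.

Besides \cite{M23}, from which we take the presentation of $\ab$ and the idea
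of finding witnesses as paths with degree in $I$, the closest earlier work is
that of Block \cite{B24}. For profinite permutation groups with tree
presentations computable in a Scott ideal, he proves that the corresponding
subgroup is elementary for existential formulas. (He obtains full elementarity
for certain direct products of finite groups, but $\ab$ is not such a product.)
In \cite[\S 3]{B24} he shows that a \emph{quantifier-free} sentence holds in
the whole group exactly when it holds at all sufficiently high finite levels,
and he bounds the complexity of the existential theory using essentially the
trees of Definition \ref{defn:tree} below. What we add is that this limit law
holds inside each Scott-ideal subgroup, with arbitrary positive formulas in
place of equations, and that it can be proved there directly. The preservation
of positive formulas under surjections, which we also use, is the easy half of
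Lyndon's theorem \cite{L59}. The connection between positive formulas and
compactness is classical as well; see for instance \cite{PW68}.

\section{Presenting $\ab$ and its subgroups}
\label{sec:presentation}

By Rabin's theorem \cite{R60} we may take $\Qbar$ to be a computable field with
domain $\omega$. Let $F_n$ be generated by the $\Q$-conjugates of the first $n$
elements of this domain. Then $\Q=F_0\subseteq F_1\subseteq\cdots$ are finite
normal extensions of $\Q$ with union $\Qbar$. The standard algorithms for
number fields (see \cite{FJ86}) compute from $n$ a primitive generator $z_n$ of
$F_n$ and all of its conjugates. Naming each $\sigma\in\an$ by $\sigma(z_n)$,
we can thus compute the list of elements of $\an$, its multiplication table,
and the restriction map from $\aut{F_{n+1}}$ onto $\an$, uniformly in $n$.

Let $\TQbar^m$ be the tree whose level $n$ is $(\an)^m$, ordered by
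coordinatewise extension. Its paths correspond to the $m$-tuples from $\ab$,
and a tuple and its path compute each other uniformly.

For a Turing ideal $I$, let $\abI$ be the set of automorphisms of $\Qbar$ with
degree in $I$. This is a subgroup, since $f\oplus g$ computes $f\circ g^{-1}$.
Each restriction map $\abI\to\an$ is onto: by always choosing the least-named
extension to the next field, we extend any $\sigma\in\an$ to a computable
automorphism of $\Qbar$.

Scott ideals are defined in the Appendix. They are the Turing ideals $I$ to
which our results apply, and we use only the following property of them.
\begin{quote}
If $\bfc\in I$, then each infinite $\bfc$-computable tree with
$\bfc$-computable finite branching has a path whose degree is in $I$.
\end{quote}
The set of all degrees has this property by K\"onig's Lemma, and \emph{we count
it as a Scott ideal}. Every result about $\abI$ below therefore applies to
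$\ab$ itself.

\section{Relating $\abI$ to the finite groups}
\label{sec:levels}

\begin{defn}
A formula in the language of groups is \emph{positive} if it is built from
equations using $\wedge$, $\vee$, $\forall$, and $\exists$. It is
\emph{Boolean-positive} if it is built from positive formulas using $\wedge$,
$\vee$, and $\neg$.
\end{defn}

We say that a sentence with parameters \emph{holds at level $n$} if it is true
in $\an$ once its parameters are restricted to $F_n$. The parameters may be
automorphisms of $\Qbar$, or of any $F_l$ with $l\geq n$.

Surjective homomorphisms preserve positive formulas. Indeed, they preserve
equations, the connectives $\wedge$ and $\vee$ are immediate, the image of a
witness handles $\exists$, and taking preimages handles $\forall$. Applied to
the restriction maps, this says:
\begin{equation}
\tag{$*$}\label{eq:down}
\parbox{0.85\textwidth}{A positive sentence true in $\abI$ holds at every
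level, and a positive sentence holding at one level holds at all lower levels.}
\end{equation}

\begin{defn}
\label{defn:tree}
Let $\theta(G_1,\ldots,G_m,\avec)$ be any formula with parameters $\avec$ from
$\ab$, and let $r\in\omega$. A node $\svec$ at level $l$ of $\TQbar^m$ belongs
to $T_r(\theta,\avec)$ if $\theta(\svec,\avec)$ holds at every level $n$ with
$r\leq n\leq l$.
\end{defn}

\begin{lemma}
\label{lemma:path}
Let $I$ be a Scott ideal and let $\avec$ come from $\abI$. If
$T_r(\theta,\avec)$ is infinite, then for some $\gvec$ from $\abI$, the
sentence $\theta(\gvec,\avec)$ holds at every level $n\geq r$.
\end{lemma}

\begin{proof}
By its definition, $T_r(\theta,\avec)$ is closed under restriction. Testing a
node for membership requires only evaluating $\theta$ in finitely many finite
groups, so $\avec$ computes this tree and its finite branching. Take $\gvec$ to
be a path with degree in $I$.
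\end{proof}

The next proposition carries the weight of the proof.

\begin{prop}
\label{prop:limit}
Let $I$ be a Scott ideal and let $\theta$ be Boolean-positive. For each $\avec$
from $\abI$, all sufficiently large $n$ satisfy
\[
\abI\models\theta(\avec)\iff\an\models\theta(\avec\res F_n).
\]
\end{prop}

\begin{proof}
Call a formula \emph{convergent} if this conclusion holds for it. Boolean
combinations of convergent formulas are convergent, since we can take the
maximum of finitely many thresholds. By induction on formulas, it therefore
suffices to treat the case where $\theta$ is an equation, or is
$\forall G\,\psi$ or $\exists G\,\psi$ with $\psi$ positive and convergent.

If $\theta(\avec)$ is true in $\abI$, then it holds at every level, by
\eqref{eq:down}. Suppose that it is false in $\abI$. We show that it fails at
all high levels.
\begin{itemize}
\item
If $\theta$ is an equation, its two sides evaluate to distinct automorphisms of
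$\Qbar$, and these differ on $F_n$ for all large $n$.
\item
If $\theta$ is $\forall G\,\psi$, take a counterexample $g\in\abI$. As $\psi$
is convergent, $\psi(g,\avec)$ fails at all high levels, and hence so does
$\theta(\avec)$.
\item
If $\theta$ is $\exists G\,\psi$, then, as $\psi$ is convergent, no $g\in\abI$
makes $\psi(g,\avec)$ hold at every level. So $T_0(\psi,\avec)$ is finite, by
Lemma \ref{lemma:path}. By \eqref{eq:down}, this tree contains every witness to
$\theta(\avec)$ at every level. Thus there are no witnesses at high
levels.\qedhere
\end{itemize}
\end{proof}

\section{Partial elementarity for Scott ideals}
\label{sec:elementarity}

\begin{thm}
\label{thm:main}
Let $I$ be a Scott ideal, let $\theta$ be Boolean-positive, and let $\avec$
come from $\abI$. The following are equivalent.
\begin{enumerate}
\item $\abI\models\exists\Gvec\,\theta(\Gvec,\avec)$.
\item For some $r$, the tree $T_r(\theta,\avec)$ is infinite.
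\item $\ab\models\exists\Gvec\,\theta(\Gvec,\avec)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:limit}, a tuple $\gvec$ from $\abI$ satisfies
$\theta(\gvec,\avec)$ in $\abI$ exactly when it does so at all levels from some
$r$ onwards, that is, exactly when it is a path through some
$T_r(\theta,\avec)$. Hence (1) implies (2), and Lemma \ref{lemma:path} gives
the converse. The equivalence of (3) and (2) is the same statement for the
ideal of all degrees.
\end{proof}

To recover Miller's theorem we need only recall its terms. A
\emph{$\Sigma_2$-separated} formula is one of the form
\[
\exists\Gvec\,\forall\Hvec\,\phi
\qquad\text{or}\qquad
\exists\Gvec\,\forall\Hvec\,(\phi\wedge\alpha),
\]
where $\phi$ is positive (possibly with quantifiers) and $\alpha$ is built from
inequations using $\wedge$ and $\vee$.

\begin{cor}[{Miller \cite[Theorems 4.2 and 4.6, Proposition 4.5]{M23}}]
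\label{cor:Miller}
Let $I$ be a Scott ideal. Then $\abI$ and $\ab$ agree on every
$\Sigma_2$-separated, positive, or existential sentence with parameters from
$\abI$, and on the negation of every such sentence.
\end{cor}

\begin{proof}
Positive and existential sentences already have the form required in Theorem
\ref{thm:main}, where $\Gvec$ may be empty. In the remaining case, De Morgan's
laws turn $\neg\alpha$ into a positive formula $\beta$, and
$\forall\Hvec\,(\phi\wedge\alpha)$ is logically equivalent to the
Boolean-positive formula
$(\forall\Hvec\,\phi)\wedge\neg(\exists\Hvec\,\beta)$. Groups that agree on a
sentence agree on its negation.
\end{proof}

This completes the proof. Field theory entered only in Section
\ref{sec:presentation}, so the argument applies equally to the inverse limit of
any computable sequence of finite groups, given by their multiplication tables,
and surjective homomorphisms.

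\section{Complexity of definable sets}
\label{sec:definability}

Our criteria for truth quantify only over natural numbers, so they bound the
complexity of definable sets. Part (1) below is \cite[Theorem 5.1]{M23}. Part
(3) extends the bound stated in \cite[\S 5]{M23} for existential and
$\Sigma_2$-separated formulas, and proved in \cite[\S 3]{B24} for existential
sentences.

\begin{cor}
Relative to its parameters, and uniformly in them and in the formula, the
subset of $(\ab)^k$ defined by a formula is
\begin{enumerate}
\item $\Pi^0_1$, if the formula is positive;
\item $\Delta^0_2$, if it is Boolean-positive;
\item $\Sigma^0_2$, if it is $\exists\Gvec\,\theta$ with $\theta$
Boolean-positive.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\avec$ list the parameters together with the tuple being tested. Truth at
level $n$ is decidable uniformly from $\avec$ and $n$. Proposition
\ref{prop:limit} now gives (2), and with \eqref{eq:down} it shows that a
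positive sentence is true in $\ab$ exactly when it holds at every level, giving
(1). For (3), Theorem \ref{thm:main} supplies the condition
\[
(\exists r)(\forall l)\,
[\,T_r(\theta,\avec)\text{ has a node at level }l\,].\qedhere
\]
\end{proof}

\section{Superapproximating Skolem functions}
\label{sec:Skolem}

In the terminology of \cite{M23}, a function \emph{superapproximates} $\gvec$
if it converges pointwise to the characteristic function of the jump
$(\gvec\,)'$. Miller's stage-by-stage construction serves to superapproximate
witnesses to true $\Sigma_2$-separated sentences, uniformly in the sentence and
its parameters \cite[Theorem 6.6]{M23}. With our trees, only the number $r$ has
to be guessed. That such guessing is compatible with the Uniform Low Basis
Theorem is due to Brattka, de Brecht, and Pauly \cite{BdBP12}; we include the
argument.

\begin{thm}
There is a Turing functional $\Phi$ such that, whenever $\theta$ is
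Boolean-positive and $\ab\models\exists\Gvec\,\theta(\Gvec,\avec)$, the
function $(e,s)\mapsto\Phi^{\avec}(\theta,e,s)$ is total and superapproximates
a tuple $\gvec$ with $\ab\models\theta(\gvec,\avec)$.
\end{thm}

\begin{proof}
Write $T_r$ for $T_r(\theta,\avec)$. By Theorem \ref{thm:main} there is a least
$r^*$ with $T_{r^*}$ infinite, and by Proposition \ref{prop:limit} every path
through this tree is a witness. Let $r(t)$ be the least $r$ for which $T_r$ has
a node at level $t$. This number is computable from $\theta$, $\avec$, and $t$,
and it equals $r^*$ for all large $t$, because the trees $T_r$ with $r<r^*$ are
finite.

Let $\Upsilon$ be as in Theorem \ref{thm:ULB}, adapted to subtrees of
$\TQbar^m$ as explained there. On input $(\theta,e,s)$, search for the least
$t\geq s$ such that $\Upsilon^{T_{r(t)}}(e,s)$ halts within $t$ steps, and
output its value. The search ends, because $\Upsilon^{T_{r^*}}$ is total. For
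all large $s$ the output is $\Upsilon^{T_{r^*}}(e,s)$, so we superapproximate a
path through $T_{r^*}$.
\end{proof}

\section{Questions}
\label{sec:questions}

Miller asks whether $\abI$ is elementary for all $\Sigma_2$ formulas, or
beyond, and we do not settle this. Proposition \ref{prop:limit} itself fails
for existential formulas. The group $\an$ has an element of order $3$ as soon
as $F_n$ contains a cube root of $2$, while by the Artin--Schreier theorem
$\ab$ has none. (Block gives a similar example in the $2$-adic integers
\cite[\S 3]{B24}.) This is why Theorem \ref{thm:main} asks for an infinite tree
$T_r$, and not merely for a witness at each high level.

For a general universal formula, Section \ref{sec:definability} gives only a
$\Pi^0_2$ bound, and a nonempty $\Pi^0_2$ class need not have a member with
degree in a given Scott ideal. Can a universal formula define such a class in
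$\ab$? Our proof also leaves open Miller's question about principal ideals, to
which the proof of Lemma \ref{lemma:path} does not apply.

\section{Appendix: Scott ideals and low paths}
\label{sec:appendix}

\subsection{Scott ideals}

A \emph{Turing ideal} is a nonempty set of degrees containing the join of any
two of its members and every degree below any of its members. A degree $\bfd$
is \emph{PA relative to} $\bfc$ if each infinite $\bfc$-computable tree with
$\bfc$-computable finite branching has a $\bfd$-computable path. Here the
\emph{branching} is the function giving the number of immediate successors of
each node. A Turing ideal is a \emph{Scott ideal} if it contains a degree PA
relative to each of its members. These are the definitions of \cite{M23},
except that we do not require ideals to be proper. The property used in Section
\ref{sec:presentation} is immediate from them.

\subsection{The Uniform Low Basis Theorem}

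The following uniform version of the Low Basis Theorem of Jockusch and Soare
\cite{JS72} is used only in Section \ref{sec:Skolem}.

\begin{thm}[{Brattka, de Brecht, and Pauly \cite[\S 8]{BdBP12}}]
\label{thm:ULB}
For some Turing functional $\Upsilon$, whenever $T\subseteq 2^{<\omega}$ is an
infinite tree, $\Upsilon^T$ is total and $T$ has a path $P$ with
$\lim_s\Upsilon^T(e,s)=\chi_{P'}(e)$ for all $e$.
\end{thm}

The same holds for subtrees $T$ of $\TQbar^m$, uniformly in $m$. For each
$n\geq 1$, effectively label the nodes at level $n$ of $\TQbar^m$ by distinct
binary strings of a common positive length, and code a node by concatenating
the labels of its restrictions to levels $1,\ldots,n$. The initial segments of
codes of nodes in $T$ form a binary tree, which is uniformly computable from
$T$ and is infinite if $T$ is. A fixed functional decodes each path $P$ of this
binary tree into a path $\gvec$ of $T$, so a fixed computable function reduces
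$(\gvec\,)'$ to $P'$. Composing $\Upsilon$ with that reduction gives the
required functional.

\end{document}
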